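\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CI}{\mathcal I}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CG}{\mathcal G}
\newcommand{\CX}{\mathcal X}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\RP}{Re}
\DeclareMathOperator{\IP}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Sharp stability criterion for shear flows]{On the sharp spectral stability criterion for the gravity water waves linearized at shear flows}
\author{Claude}
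\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which shear flows $U(x_2)$, $x_2\in[-h,0]$, are spectrally stable solutions of the 2-dim gravity water wave problem. By an argument of Yih, $U'U''\le0$ is sufficient. We prove that it is also necessary a.) for every monotone $C^2$ profile; b.) for every $C^5$ profile, monotone or not, whose critical points have finite order, and thus for every analytic profile; c.) for every piecewise monotone $C^5$ profile, with the possible exception of one value of the gravity $g$; and d.) for every $C^2$ profile when $g$ is large. Consequently, for any $g>0$ and any $U\in C^2$, spectral stability under 3-dim perturbations is equivalent to $U'U''\le 0$. We also obtain the bifurcation of unstable modes from critical values of $U$, along with their growth rates.
\end{abstract}
\maketitle

\section{Introduction}

Let an ideal fluid of unit density fill the region $\{x_1\in\R,\ -h<x_2<\eta(t,x_1)\}$ under the gravity $g>0$. Its velocity $v$, its pressure $p$, and its surface $\eta$ are governed by
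\begin{equation}\label{E:Euler}
\begin{aligned}
&\p_tv+(v\cdot\nabla)v+\nabla p+g\vec e_2=0,\quad \nabla\cdot v=0, && -h<x_2<\eta,\\
&\p_t\eta+v_1\p_{x_1}\eta=v_2,\quad p=0, && x_2=\eta,\\
&v_2=0, && x_2=-h.
\end{aligned}
\end{equation}
Each $U\in C^2([-h,0])$ gives a steady state $v=(U(x_2),0)^T$, $\eta=0$, $p=-gx_2$. We look for a condition on $U$ which is both necessary and sufficient for its spectral stability.

\subsection{Linearization and the spectral problem}
From now on we write $x$ for $x_2$ and $'$ for $\p_x$. For a linearized solution proportional to $e^{ik(x_1-ct)}$, $c=c_R+ic_I$, the amplitude $y(x)$ of the vertical velocity solves the Rayleigh problem (see \cite{Yih72,HL08,LZ})
\begin{equation}\label{E:Ray}
-y''+\Big(k^2+\frac{U''}{U-c}\Big)y=0,\quad y(-h)=0,\quad
y'(0)=\Big(\frac{U'(0)}{U(0)-c}+\frac g{(U(0)-c)^2}\Big)y(0).
\end{equation}

\begin{definition}
A pair $(k,c)$ with $k>0$ and $c_I>0$ is an unstable mode if \eqref{E:Ray} has a non-trivial solution. $U$ is stable if it has no unstable modes. A point $q\in[-h,0]$ is critical if $U'(q)=0$. It has finite order $n\ge2$ if $U$ is $C^n$ near $q$ and $U^{(n)}(q)$ is the first non-zero derivative. $U$ is piecewise monotone if $[-h,0]$ is a finite union of intervals on which $U$ is monotone.
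\end{definition}

Monotonicity is always meant in the weak sense. The reflection $(U,c)\to(-U,-\bar c)$, and the addition of a real constant to both $U$ and $c$, map unstable modes to unstable modes.

\subsection{Main results}
For $U\in C^6$ with $U'>0$, Liu and Zeng \cite[Theorems 1.1(4) and 1.2(2)]{LZ} proved stability if $U''\le0$, and instability if $U''$ has a non-degenerate interior zero or $\{U''>0\}$ accumulates at an end point. This leaves open, for example, every such flow with $0\le U''\in C_c^\infty((-h,0))$, $U''\not\equiv0$. It also leaves open the flows with critical points. Our first theorem closes the former gap and extends the criterion to non-monotone flows.

\begin{theorem}\label{T:main}
Let $U\in C^2([-h,0])$. If $U'U''\le0$ on $[-h,0]$, then $U$ is stable for every $g>0$. If $U'U''>0$ at some point, then the following hold for $\CG=\{g>0\mid U\text{ is stable}\}$.
\begin{enumerate}
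\item $\CG=\emptyset$ if $U$ is monotone.
\item $\CG=\emptyset$ if $U\in C^5$ and all its critical points have finite order, in particular if $U$ is analytic.
\item $\CG$ has at most one element if $U\in C^5$ is piecewise monotone. In this case $\CG=\emptyset$ unless some level set of $U$ contains both a critical point which is not of finite order and an interior point where $U'\ne0=U''$.
\item $\CG$ is always bounded.
\end{enumerate}
\end{theorem}

In three dimensions, a mode travelling at an angle $\alpha$ to the current satisfies \eqref{E:Ray} with $U\cos\alpha$ in place of $U$. This is Squire's transformation \cite{Sq33}, and for $\cos\alpha\neq0$ it amounts to replacing $g$ by $g/\cos^2\alpha$. Hence statement (4) gives a criterion with no additional hypothesis.

\begin{corollary}
For any $g>0$ and any $U\in C^2([-h,0])$, the shear flow has no unstable modes in the 3-dim gravity water wave problem if and only if $U'U''\le0$ on $[-h,0]$.
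\end{corollary}

The second theorem describes the modes responsible for statement (2).

\begin{theorem}\label{T:bif}
Let $U\in C^5$, $g>0$, and $c_0\ne U(0)$. Suppose $U^{-1}(c_0)$ consists of critical points $q_1<\dots<q_l$ of finite order, $l\ge1$, and possibly one non-critical point $x_0<q_1$. Let $n$ be the order of $q_l$. Then there exist $k_0>0$, $a\in\R\setminus\{0\}$, and $\Gamma\in\C$ with $\IP\Gamma>0$ such that, for all $0<k-k_0\ll1$, there is an unstable mode $(k,c(k))$ with
\[
c(k)=c_0+a^{-1}(k-k_0)+(\Gamma+o(1))(k-k_0)^{2-\frac1n}\quad\text{as }k\to k_0+.
\]
\end{theorem}

\begin{remark}
a.) The condition $U'U''\le0$ says that $|U'|$ is non-increasing. Equivalently, $U$ or $-U$ is non-decreasing and concave. In particular, every non-monotone analytic flow is unstable.\\
b.) The unstable wave numbers form an open set, so the instability is present for all sufficiently large periods in $x_1$.\\
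c.) We do not know whether $\CG$ is empty for every $C^2$ profile with $U'U''>0$ somewhere. What remains open is the exceptional value in (3), and bounded $g$ for non-monotone profiles which are not $C^5$ or not piecewise monotone. At the exceptional value, the surface wave carried by the fluid above a critical point resonates with a neutral wave trapped below it.
\end{remark}

\subsection{Backgrounds and discussions}

$\bullet$ {\it Linearized gravity water waves.} The long wave dispersion relation is due to Burns \cite{Bu53}. The proof of the sufficiency of $U'U''\le0$ is essentially that of Yih \cite{Yih72}, and we include it for completeness. Hur and Lin \cite{HL08,HL13} obtained instability for classes of flows with inflection values by bifurcating from neutral modes. That extrema of $U$ can be limiting speeds of unstable modes, e.g. for the Poiseuille flow, was found in \cite{KR11,RR13}. The closest work is \cite{LZ}, which builds on \cite{LZ21}. It describes the spectrum of uniformly monotone flows in much more detail than we do here, and it points out the lack of a rigorous bifurcation analysis at critical values.

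$\bullet$ {\it Critical layers.} The growth of a wave through the curvature at its critical layer goes back to Miles \cite{Mi57}. See \cite{Shr93,YW14} for currents in the water and \cite{BSWZ16} for a rigorous treatment of the wind. Theorem \ref{T:main}(4) is a rigorous version of this short wave mechanism for arbitrary $C^2$ profiles. In statements (1)--(3) no small parameter is given.

$\bullet$ {\it Methods.} Rather than following the branches of eigenvalues, we mostly assume stability and use the fact that the dispersion function has no zeros on $\R\times\C_+$. For monotone flows, its argument yields a locally constant integer which determines the sign of $U''$. This is a Nyquist type argument (cf. \cite{Pe60,BM99}), carried out in $k$ as well as in $c$. At an arbitrarily degenerate extremum, expansions up to the real $c$-axis are not available. There we allow $k$ to be complex and prove a version of Julia's lemma for the zero set, which detects instability from asymptotics along a single non-real ray. The classical facts on Cauchy integrals and harmonic measure used below can be found in \cite{Ga}.

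\smallskip
\noindent{\bf Notations.} $\C_+$ is the open upper half plane and $\arg$ is the principal argument. Constants in $O(\cdot)$, $\lesssim$, and $\asymp$ may depend on $U$ and $g$.

\section{Preliminary analysis}

\subsection{The Rayleigh equation}
In the classical variables $F=y/(U-c)$ and $P=(U-c)y'-U'y$, the Rayleigh equation reads
\begin{equation}\label{E:FP}
F'=P/w,\qquad P'=k^2wF,\qquad w=(U-c)^2,
\end{equation}
and the surface condition is $P(0)=gF(0)$. If $y,\tilde y$ are solutions with the same $c$ and wave numbers $k,\tilde k$, then
\begin{equation}\label{E:Green}
(y'\tilde y-y\tilde y')'=(P\tilde F-F\tilde P)'=(k^2-\tilde k^2)y\tilde y,\qquad
\IP(y'\bar y)'=\frac{c_IU''|y|^2}{|U-c|^2}\quad(k\in\R).
\end{equation}
Let $y_-$ be the solution with $y_-(-h)=0$, $y_-'(-h)=1$. Let $y_+$ be the solution satisfying the surface condition and $y_+(0)=1$. Define
\[
D(k,c)=y_-'y_+-y_-y_+'=\frac{P_-(0)-gF_-(0)}{U(0)-c},\qquad m(x)=\frac{P_-(x)}{F_-(x)}.
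\]
The function $D$ is holomorphic on $\C\times(\C\setminus U([-h,0]))$ and even in $k$. The modes are given by $D=0$, that is, by $m(0)=g$. Solving \eqref{E:FP} at $k=0$ gives
\begin{equation}\label{E:B}
D(0,c)=\frac{c-U(-h)}{c-U(0)}B(c),\qquad B(c)=1-gI(c),\qquad I(c)=\int_{-h}^0\frac{dx}{(U-c)^2}.
\end{equation}

To pass to real $c$ we use a quasi-derivative, as in \cite{SS99}. If $Q$ is a primitive of $U''/(U-c)$ and $u=y'-Qy$, then
\begin{equation}\label{E:Q}
y'=Qy+u,\qquad u'=(k^2-Q^2)y-Qu.
\end{equation}
By Gronwall's inequality, the fundamental matrix of \eqref{E:Q} is a Lipschitz function of $(k^2,Q)$ on bounded subsets of $\C\times L^2$, in the uniform norm.

\begin{lemma}\label{L:large}
Suppose $Q(0)=0$, and $|Q|_{L^2}$ and $|U(0)-c|^{-1}$ stay bounded. As $k\to+\infty$, for fixed $x>-h$,
\[
2ke^{-k(x+h)}y_-(x),\quad 2e^{-kh}D,\quad\text{and}\quad \frac{m(0)}{k(U(0)-c)^2}\quad\text{are all }1+O(k^{-\frac12}).
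\]
\end{lemma}

\begin{proof}
The functions $A_\pm=(u_-\pm ky_-)e^{-k(x+h)}$ equal $1$ at $-h$ and satisfy
\[
A_+'=-QA_--\tfrac{Q^2}{2k}(A_+-A_-),\qquad A_-'=-2kA_--QA_+-\tfrac{Q^2}{2k}(A_+-A_-).
\]
They are bounded by Gronwall's inequality. The Cauchy--Schwarz inequality then gives $A_-=O(e^{-2k(x+h)}+k^{-1/2})$, and next $A_+=1+O(k^{-1/2})$. The lemma follows since $y_-'(0)=u_-(0)$.
\end{proof}

We call $c\in\R$ {\it good} if $c\ne U(-h),U(0)$, if $U'\ne0$ on $U^{-1}(c)$, and if the primitive $Q$ for the speed $c+i\ep$, with $Q(0)=0$, converges in $L^2$ as $\ep\to0+$.

\begin{lemma}\label{L:good}
Almost every $c\in\R$ is good. For good $c$, the functions $y_-$ and $D$ at the speed $c+i\ep$ extend continuously to $\ep=0$, and Lemma \ref{L:large} holds uniformly in $\ep\ge0$. At $\ep=0$ and for $k\in\R$,
\begin{equation}\label{E:flux}
\IP(y_-'\overline{y_-})(0)=\pi\sum_{U(x)=c}\frac{U''(x)}{|U'(x)|}|y_-(x)|^2,
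\end{equation}
and $y_->0$ on $(-h,x_c]$, where $x_c=\min U^{-1}(c)$.
\end{lemma}

\begin{proof}
By Sard's theorem the first two conditions hold on an open set of full measure. Near each $x_j\in U^{-1}(c)$, the substitution $v=U(x)$ turns $\int U''/(U-c-i\ep)\,dx$ into the Cauchy integral of a bounded function. This has a vertical limit for a.e.\ $c$. For such $c$, $Q$ converges a.e.\ and $|Q|\lesssim 1+\sum_j|\log|x-x_j||$, so $c$ is good. Formula \eqref{E:flux} is the limit of \eqref{E:Green}.

On $(-h,x_c)$ the product $P_-F_-$ increases from $0$. Hence $F_-\ne0$ and $|P_-|$ is non-decreasing. Since $P_-\to-U'(x_c)y_-(x_c)$ as $x\to x_c-$, also $y_-(x_c)\ne0$.
\end{proof}

If $U\in C^3$, then near a non-critical point
\begin{equation}\label{E:log}
\int\frac{U''}{U-c}\,dx=\frac{U''}{U'}\log(U-c)-\int\Big(\frac{U''}{U'}\Big)'\log(U-c)\,dx.
\end{equation}
Thus, there, $Q$ converges in $L^2$ and pointwise off the critical layer when $c$ approaches a real value in any manner from $\C_+$. This remains true if the profile converges in $C^3$ at the same time.

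\begin{lemma}\label{L:phi0}
Let $J$ be a compact interval with an end point $q$, and let $c=U(q)$ and $V=U-c$. Suppose $0<|V(s)|\le C|V(x)|$ whenever $x\in J$ and $s\ne q$ lies between $q$ and $x$. Then \eqref{E:FP} has a solution $(\phi_0,\mu_0\phi_0)$ on $J$, entire in $k$, which equals $(1,0)$ at $q$. For $k>0$ and $x\ne q$ we have $\phi_0\ge1$, and $\sgn(x-q)\mu_0(x)$ increases in $k$ from $0$ to $\infty$ with positive derivative.
\end{lemma}

\begin{proof}
Solve by iteration the Volterra equation
\begin{equation}\label{E:Vol}
\phi(x)=1+k^2\int_q^x\int_q^t\frac{w(s)}{w(t)}\phi(s)\,ds\,dt,
\end{equation}
whose kernel is positive and bounded. By \eqref{E:Green}, $\p_k\mu_0=2k\phi_0(x)^{-2}\int_q^xV^2\phi_0^2$. Moreover $\mu_0=\phi_0(x)^{-2}\int_q^xV^2(\phi_0'^2+k^2\phi_0^2)$, so the trace inequality gives $|\mu_0(x)|\gtrsim k$ for large $k$.
\end{proof}

\subsection{Basic properties of eigenvalues}

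\begin{lemma}\label{L:basic}
(1) If $U'U''\le0$, then $U$ is stable. (2) If $U$ is stable, then $D\ne0$ on $\R\times\C_+$.
\end{lemma}

\begin{proof}
(1) Since $(U')^2$ is non-increasing, we may assume $U'\ge0\ge U''$. An unstable mode satisfies $\int w(|F'|^2+k^2|F|^2)=g|F(0)|^2$. This is impossible if $U$ is constant. Otherwise its imaginary part gives $c_R<\max U=U(0)$. By \eqref{E:Green},
\[
0\ge\int_{-h}^0\frac{U''|y|^2}{|U-c|^2}dx=\Big(\frac{U'(0)}{|U(0)-c|^2}+\frac{2g(U(0)-c_R)}{|U(0)-c|^4}\Big)|y(0)|^2.
\]
Thus $y(0)=y'(0)=0$ and $y\equiv0$. (2) Only $k=0$ needs a proof, and there Hurwitz's theorem applies since $B\not\equiv0$.
\end{proof}

\section{Instability of the linearized gravity water waves}

\subsection{Strong gravity}

\begin{proposition}\label{P:strong}
If $U\in C^2$ and $U'U''>0$ somewhere, then $U$ is unstable for all large $g$.
\end{proposition}

\begin{proof}
We claim that, for $U$ or for $-U$, there is an open interval $J$ on which $U',U''>0$ and such that $U(x')>U(x)$ whenever $x\in J$ and $x'>x$.

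Suppose not. We may assume $\min U<U(0)$. For a regular value $c\in(\min U,U(0))$, let $x^c=\max U^{-1}(c)$, so that $U'(x^c)>0$. On the maximal interval ending at $x^c$ on which $U'>0$, we must have $U''\le0$. Hence this interval is $[-h,x^c]$. Letting $c\to U(0)-$, we find that $U'(-h)>0$ and that $U$ is increasing and concave up to a point $b$, with $U\ge U(b)=U(0)$ on $[b,0]$. If $\max U>U(0)$, the same argument for $-U$ would give $U'(-h)<0$. So $U$ is constant on $[b,0]$ and $U'U''\le0$ everywhere, a contradiction.

Fix a good $c_0\in U(J)$ and let $\Delta=U(0)-c_0>0$. Consider $m(0)$ at the speed $c_0+i\ep$, $0\le\ep\le\Delta/2$. It does not depend on $g$. By Lemma \ref{L:large}, for $k\ge k_1\gg1$ it is continuous in $(k,\ep)$ and has a negative imaginary part at $\ep=\Delta/2$. Its real part tends to $+\infty$ uniformly as $k\to\infty$. The same lemma shows that the highest point of $U^{-1}(c_0)$, which lies in $J$, dominates the sum \eqref{E:flux}. So $\IP m(0)>0$ at $\ep=0$ for $k\ge k_1$, after increasing $k_1$.

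If $g>\max_\ep\RP m(0)|_{k=k_1}$, the Poincar\'e--Miranda theorem on $[k_1,k_2]\times[0,\Delta/2]$, with $k_2$ large, yields a solution of $m(0)=g$. Necessarily $\ep>0$.
\end{proof}

\subsection{Levels with a single critical layer}
In this subsection $U\in C^2$ is stable. By Lemmas \ref{L:basic} and \ref{L:large}, $D$ has a continuous argument $\theta(k,c)$ on $[0,\infty)\times\C_+$ which tends to $0$ as $k\to\infty$. Since $D/\cosh kh\to1$ uniformly in $k\ge0$ as $c\to i\infty$, \eqref{E:B} gives
\begin{equation}\label{E:theta}
\theta(0,c)=\Theta(c)+\arg(c-U(-h))-\arg(c-U(0)),
\end{equation}
where $\Theta$ is the continuous argument of $B$ on $\C_+$ which vanishes at infinity. For $c_R<\min U$ we have $\IP B<0$. Hence
\begin{equation}\label{E:left}
\Theta(c)\in(-\pi,0)\quad\text{if }c_R<\min U.
\end{equation}
We call $c\in(U(-h),U(0))$ {\it simple} if $U^{-1}(c)$ is a single point $x_c$ and $U'(x_c)>0$.

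\begin{lemma}\label{L:type}
There is a locally constant, odd integer valued function $T$ on the open set of simple levels such that the following hold at each good simple level $c$.
\begin{enumerate}
\item If $U''(x_c)>0$, then $T(c)=1$ and $\Theta(c+i0)\in(2\pi,3\pi)$.
\item If $U''(x_c)<0$, then $T(c)=-1$ and $\Theta(c+i0)\in(-\pi,0)$.
\item If $D(0,c+i0)\ne0$ and $|\theta(0,c+i0)+\pi|<\pi/2$, then $T(c)=-1$.
\end{enumerate}
In particular, $U''(x_c)$ does not take both signs on an interval of simple levels.
\end{lemma}

\begin{proof}
At the speed $c+i\ep$, use on $[-h,x_c]$ the primitive $Q_\ep$ vanishing at $-h$, and on $[x_c,0]$ the one vanishing at $0$. These make sense for $\ep=0$ as well. Locally uniformly in $c$,
\[
|Q_\ep|\lesssim1+|\log|x-x_c||,\qquad |Q_\ep-Q_0|\lesssim\ep^{\frac14}|x-x_c|^{-\frac14}.
\]
Let $Y_\pm$ and $W_\pm$ be the values of $y_\pm$ and $u_\pm$ at $x_c$ for $\ep=0$. They are real and continuous in $(k,c)$. The jump $Q_\ep(x_c-)-Q_\ep(x_c+)$ equals $\xi=\int_{-h}^0U''/(U-c-i\ep)\,dx=O(|\log\ep|)$. Evaluating the Wronskian at $x_c$, we obtain, locally uniformly in $(k,c)$,
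\begin{equation}\label{E:D}
D(k,c+i\ep)=W_-Y_+-Y_-W_++\xi Y_-Y_++O(\ep^{\frac14}|\log\ep|).
\end{equation}
As in Lemma \ref{L:good}, $Y_->0$. Apply Lemma \ref{L:phi0} on $[x_c,0]$. Taking the Wronskian of that solution with $y_+$ at both end points gives
\[
U'(x_c)Y_+=\frac{\phi_0(0)(\mu_0(0)-g)}{U(0)-c}.
\]
So $Y_+$ has the sign of $k-k_*(c)$ for some $k_*(c)>0$, which is therefore continuous in $c$. At $k=k_*$, $y_+$ is a positive multiple of $(U-c)\phi_0$, and thus $W_+>0$. By \eqref{E:D}, $D(k_*(c),c+i\ep)\to-Y_-W_+<0$ locally uniformly in $c$. Hence
\[
T(c)=\tfrac1\pi\lim_{\ep\to0+}\theta(k_*(c),c+i\ep)
\]
is an odd integer and is locally constant.

If $c$ is good, \eqref{E:D} gives $\IP D(k,c+i0)=\pi Y_-Y_+U''(x_c)/U'(x_c)$. Suppose $\pm U''(x_c)>0$. Then $D(k,c+i0)\neq0$ for all $k\ge0$. Following its argument down from $k=\infty$, we see that $\pm\theta$ lies in $(0,\pi)$ for $k>k_*$, equals $\pi$ at $k_*$, and lies in $(\pi,2\pi)$ for $k<k_*$. By \eqref{E:theta}, $\Theta(c+i0)=\theta(0,c+i0)+\pi$. This proves (1) and (2).

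On $[0,k_*)$ we have $Y_-Y_+<0$ and $\RP D=Y_-Y_+(W_-/Y_--W_+/Y_++\RP\xi)$. The last factor increases in $k$ by \eqref{E:Green}. So $\RP D<0$ at $k=0$ implies $\RP D<0$ on $[0,k_*]$, which proves (3). The final assertion follows since the good levels are dense.
\end{proof}

\begin{proposition}\label{P:mono}
Suppose $U\in C^2$ is stable, $U$ is non-decreasing on $[-h,b]$, $b>-h$, and $U\ge U(b)$ on $[b,0]$. Then $U''\le0$ on $[-h,b]$.
\end{proposition}

\begin{proof}
We may assume $U<U(b)$ on $[-h,b)$. Then $U(x)$ is simple whenever $x\in(-h,b)$ and $U'(x)>0$. Let $q$ be the first critical point in $[-h,b]$, or $q=b$ if there is none.

{\it Step 1. If $q>-h$, then $U''\le0$ on $[-h,q]$.} Let $z=c-U(-h)$. For small $v\ge 0$ let $f(v)=1/U'(x)$, where $U(x)=U(-h)+v$. Integration by parts gives, for small $z$,
\[
I(c)=-\frac{f(0)}z+\Xi(z)+O(1),\qquad\Xi(z)=\int_0^\delta\frac{f'(v)}{v-z}dv.
\]
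Therefore
\[
D(0,c)=-\frac{gf(0)}{U(0)-U(-h)}+O\big(|z|(1+|\Xi|)\big).
\]
The vertical maximal function of $\Xi$ is in $L^2$, while $r^{-1/2}$ is not square integrable near $0$. So there are arbitrarily small $r>0$ such that $U(-h)+r$ is good and $\sup_{\ep>0}|\Xi(r+i\ep)|\le r^{-1/2}$. Also $\Xi=O(|\log r|)$ on $\IP z=r$.

Hence $D(0,c)$ stays close to a fixed negative number as $z$ runs along the segments from $-r+ir$ to $r+ir$ and then to $r$. At the initial point, $\theta(0,c)\in(-\frac54\pi,\frac34\pi)$ by \eqref{E:theta} and \eqref{E:left}. So $\theta(0,c)$ is close to $-\pi$ on the whole path. By Lemma \ref{L:type}, $T=-1$ on $U((-h,q))$, and thus $U''\le0$ on $[-h,q]$.

{\it Step 2. $q=b$.} Suppose $q<b$, and let $U^{-1}(U(q))=[q,q']$. On any component of $\{U'>0\}\cap(q',b)$, $U'$ vanishes at the left end point, so $U''>0$ somewhere. By Lemma \ref{L:type}, $U''\ge0$ on the whole component, which must then extend to $b$. It follows that $U'>0$ and $U''\ge0$ on $(q',b)$.

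Now let $z=c-U(q)$. For small $v\ne0$ let $f(v)=1/U'(x)$, where $U(x)=U(q)+v$. If $q=-h$, put $f=0$ for $v<0$. Then
\[
I(c)=\frac{q'-q}{z^2}+\int_{-\delta}^\delta\frac{f(v)\,dv}{(v-z)^2}+I_1(z),
\]
where $I_1$ is holomorphic near $0$ and real on $\R$. The function $f$ is non-decreasing for $v<0$ and non-increasing for $v>0$, and $f(0+)=\infty$. So for each $t>0$, the set $\{f>t\}\cup\{0\}$ is an interval with end points $\alpha_t\le0<\beta_t\le\delta$. We have
\[
-z\int_{\alpha_t}^{\beta_t}\frac{dv}{(v-z)^2}=\frac{\beta_t}{\beta_t-z}+\frac{|\alpha_t|}{\alpha_t-z},
\quad\text{so}\quad
\IP(zB)\ge g\IP z\Big(\int_0^\infty\frac{\beta_t\,dt}{|\beta_t-z|^2}-C\Big).
\]
By Fatou's lemma the last integral tends to $\infty$ as $z\to0$. Thus on a small half disk $\IP(zB)>0$, and $\Theta=\arg(zB)-\arg z+\text{const}$ has oscillation at most $2\pi$.

However, points with $U''>0$ accumulate at $q'$ from above, so $\Theta$ takes values larger than $2\pi$ in this half disk by Lemma \ref{L:type}(1). It also takes negative values there. This follows from \eqref{E:left} if $q=-h$. Otherwise it follows from Lemma \ref{L:type}(2), as points with $U''<0$ accumulate at $q$ from below. This is a contradiction.
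\end{proof}

\subsection{Transfer across critical points}\label{SS:transfer}
In this subsection $U\in C^5$. Let $q$ be a critical point with $U(q)=0$, and let $J$ be a compact interval with end points $q$ and $x_J$. For $c\in\C_+$, let $\phi$ and $\chi$ be the first components of the solutions of \eqref{E:FP} with the data $(1,0)$ and $(0,1)$ at $q$. Set
\[
\mu=w\phi'/\phi,\qquad \CI=\sgn(x_J-q)\,(\chi/\phi)(x_J).
\]
Every solution satisfies $F=F(q)\phi+P(q)\chi$ and $P-\mu F=P(q)/\phi$. Therefore
\begin{equation}\label{E:shift}
\frac1{\phi^2(P/F-\mu)}=\frac{F(q)}{P(q)}+\frac\chi\phi,\qquad\Big(\frac\chi\phi\Big)'=\frac1{w\phi^2}.
\end{equation}
We let $r\to0+$ in one of two regimes.
\begin{itemize}
\item[(A)] $q$ has finite order $n$, $U\ne0$ on $J\setminus\{q\}$, and $c/r\to1$.
\item[(B)] $0\le U(s)\le CU(x)$ for $x\in J$ and $s$ between $q$ and $x$, and $c=-re^{-i\vartheta}$ with $\vartheta=\pi/100$.
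\end{itemize}
In regime (B) we define
\[
S(r)=\int_J\frac{rU\,dx}{(U+r)^2},\qquad \Sigma(r)=\int_J\frac{r^2U\,dx}{(U+r)^3},\qquad E(r)=\int_J\frac{|x-q|\,rU\,dx}{(U+r)^2}.
\]

\begin{lemma}\label{L:cross}
Fix $k_0>0$. The following hold uniformly for $k$ in a small complex disk centered at $k_0$.
\begin{enumerate}
\item In both regimes, if $U\ne0$ on $J\setminus\{q\}$, then at $x_J$ we have $\phi\to\phi_0$ and
\[
\mu=\mu_0-c\mu_1+c^2\CR,\qquad\CR=O(1),\qquad\mu_1(x)=\frac2{\phi_0(x)^2}\int_q^xU(\phi_0'^2+k^2\phi_0^2).
\]
\item In (A), there is $\gamma>0$ such that $r^{2-1/n}\CI$ tends to $\gamma e^{-i\pi/n}$ if $U\ge0$ on $J$, and to $\gamma$ if $U\le0$ on $J$.
\item In (B), $\phi$, $1/\phi$, and $\Psi=c^2\CI$ are bounded, and $\arg\Psi\in[-2\vartheta,0]$ at $k=k_0$. If $U$ vanishes exactly between $q$ and some $q'\ne x_J$, then $\mu(x_J)$ tends to the value $\mu_0(x_J)$ given by Lemma \ref{L:phi0} with the end point $q'$.
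\item In (B), if $U\ne0$ on $J\setminus\{q\}$ and $k=k_0$, then
\[
|\Psi|\gtrsim r^{\frac12},\qquad|\IP\CR|+|\arg\phi|\lesssim E,\qquad\IP\Psi\le-C^{-1}\Sigma+CE.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, let $x_J>q$. In (B) we have $|U-c|\asymp U+r$, so the kernel of \eqref{E:Vol} is bounded and converges pointwise. Thus $\phi$ converges uniformly on $J$. The limit is $\cosh k(x-q)$ on the interval $[q,q']$ where $U=0$. Beyond it, the limit is $\cosh k(q'-q)$ times the $\phi_0$ based at $q'$. If the disk and $r$ are small, then $\RP\phi\ge\frac12$. The formula $\mu=k^2\phi^{-1}\int_q^xw\phi$ gives the limit of $\mu$ and the bound $\mu/w=O(|x-q|)$.

In (A), let $\rho=r^{1/n}$ and $x=q+\rho t$. Then $U/r\to pt^n$ in $C^3$ on bounded sets, with $p\ne0$. The pair $(F,\rho r^{-2}P)$ solves \eqref{E:FP} in the variable $t$, with profile $U/r$, speed $c/r$, and wave number $\rho k$. Fix $R$ with $|p|R^n>4$. By \eqref{E:Q} and \eqref{E:log}, the transfer matrix over $0\le t\le R$ is
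\[
\begin{pmatrix}1&I_r\\0&1\end{pmatrix}+O(\rho^2),\qquad I_r\to\int_0^R\frac{dt}{(pt^n-1-i0)^2}.
\]
In particular $\phi=1+O(\rho^2)$ and $\mu=O(\rho r^2)$ at $x_r=q+R\rho$. On $[x_r,x_J]$ we have $|U|\ge2|c|$, so the Volterra equation started at $x_r$ has a bounded kernel. On this interval we obtain as before that $\phi-\phi_0\to0$ uniformly and $\mu/w=O(|x-q|)$. By \eqref{E:shift} and dominated convergence,
\[
r^{2-1/n}\CI\to\int_0^\infty(pt^n-1-i0)^{-2}dt.
\]
Since $\int_0^\infty(|p|t^n+\omega)^{-2}dt=\gamma\omega^{1/n-2}$ for $\omega\notin(-\infty,0]$, this proves (2).

For (1), work on $[x_r,x_J]$, with $x_r=q$ in (B). Put $\tau=U/(U-c)$, $\alpha=\mu_0/U^2$, and $\beta=\mu_1/U$. Then $\tau=O(1)$ and $\alpha,\beta=O(|x-q|)$. Define $\CR(x)$ by the formula in (1). We have
\[
\mu'=k^2w-\mu^2/w,\qquad \mu_0'=(k^2-\alpha^2)U^2,\qquad \mu_1'=2(k^2+\alpha^2-\alpha\beta)U.
\]
A direct calculation gives
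\begin{equation}\label{E:R}
\begin{aligned}
\phi'/\phi&=\mu/w=\alpha\tau^2+\beta\tau(1-\tau)+\CR(1-\tau)^2,\\
\CR'&=k^2-2\alpha\tau(\CR+\alpha-\beta)-\big((\beta-\alpha)\tau+\CR(1-\tau)\big)^2.
\end{aligned}
\end{equation}
By the first line $\CR(1-\tau)^2$ is bounded, so $|\CR'|\lesssim1+|\CR|$. As $\CR(x_r)=O(|x_r-q|)$, we get $\CR=O(|x-q|)$. This proves (1).

In (B), $\Psi=\int_J(1-\tau)^2\phi^{-2}$ is bounded. Multiply the equation for $G=\CI\phi-\chi$ by $\bar G$ and integrate. Since $G(x_J)=0$, this gives $\bar\CI=\int_Jw(|G'|^2+k^2|G|^2)$. Now $c^2\bar w=|w|^2(1-\tau)^2$ and $\arg(1-\tau)\in[-\vartheta,0]$. This completes (3).

In (4), $\alpha$ and $\beta$ are real and $|\IP\tau|\lesssim rU/(U+r)^2$. The right sides of \eqref{E:R} have imaginary parts $O(|\IP\CR|+|x-q||\IP\tau|)$. Gronwall's inequality then bounds $\IP\CR$ and $\arg\phi$ by $CE$ on $J$. The estimates on $\Psi$ follow from
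\[
\RP(1-\tau)^2\asymp|1-\tau|^2\asymp\frac{r^2}{(U+r)^2},\qquad-\IP(1-\tau)^2\asymp\frac{r^2U}{(U+r)^3},\qquad U\lesssim|x-q|^2.\qedhere
\]
\end{proof}

We shall apply the lemma to critical points $q_j$ on the level $0$, separated by points $d_j$:
\[
d_0\le q_1<d_1<q_2<\dots<q_l<d_l=0.
\]
Let $\phi_j^-,\mu_j^-,\CI_j^-$ be the quantities associated with $[d_{j-1},q_j]$, and $\phi_j^+,\mu_j^+,\CI_j^+$ those associated with $[q_j,d_j]$, all evaluated at $x_J$. Put $\CI_j=\CI_j^-+\CI_j^+$, where $\CI_1^-=0$ if $d_0=q_1$. By \eqref{E:shift},
\begin{equation}\label{E:chain}
m(d_j)=\mu_j^++\frac1{(\phi_j^+)^2(\CN_j+\CI_j)},\qquad\CN_j=\frac1{(\phi_j^-)^2(m(d_{j-1})-\mu_j^-)}.
\end{equation}
As $k\to k_0$ and $r\to0$, $\mu_j^+$ has a positive limit and $\mu_{j+1}^-$ has a negative one. Hence
\begin{equation}\label{E:step}
|\CN_j+\CI_j|\to\infty\quad\Longrightarrow\quad\CN_{j+1}=O(1).
\end{equation}
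If $d_0=-h$, then $\CN_1=0$. The next lemma controls $\CN_1$ when there is a non-critical zero of $U$ below $d_0$.

\begin{lemma}\label{L:low}
Suppose $x_0<d_0$ is the only zero of $U$ in $[-h,d_0]$ and $U'(x_0)\ne0$. As $c\to0$ in $\C_+$, $(F_-,P_-)(d_0)$ converges to some $(F^0,P^0)$, locally uniformly in $k\in\C$. Let $N(k)=P^0-\mu_0F^0$, where $\mu_0=\lim\mu_1^-$. Then $N$ has at most one zero $k^\sharp>0$. If it has one, then
\[
x_0>-h,\qquad U''(x_0)=0,\qquad N'(k^\sharp)/F^0(k^\sharp)>0,
\]
and $(F_-,P_-)(d_0)$ has bounded derivatives up to the second order for $k$ near $k^\sharp$ and small $c\in\C_+$.
\end{lemma}

\begin{proof}
The convergence follows from \eqref{E:Q} and \eqref{E:log}. By Lemma \ref{L:phi0}, $\mu_0<0$ and $\p_k\mu_0<0$ for $k>0$. If $x_0=-h$, the limit of $y_-$ is a multiple of the solution of Lemma \ref{L:phi0} based at $-h$. Then $P^0/F^0>0$ and $N\ne0$.

Let $x_0>-h$ and $N(k)=0$, so that $P^0/F^0=\mu_0$ is real. The proof of Lemma \ref{L:good}, applied on $[-h,d_0]$, gives $y_->0$ on $(-h,x_0]$ and $U''(x_0)=0$. Thus $y_-$ is a real solution of a regular equation. On $(x_0,d_0]$ the product $P_-F_-$ is increasing, and it is negative at $d_0$. So $y_->0$ on $(-h,d_0]$.

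By \eqref{E:Green}, $\p_k(P^0/F^0)>0$ at this zero, which gives $N'/F^0>0$. If $\tilde k<k$ were two zeros, \eqref{E:Green} and the positivity of both solutions would give $(P^0/F^0)(k)>(P^0/F^0)(\tilde k)$. This contradicts $\mu_0(k)<\mu_0(\tilde k)$.

Finally, let $X$ be the inverse of $U$ near $x_0$ and $\varphi=(U''/U')\circ X\in C^3$. For small real $t$, consider the speed $c+t$. The transfer matrix of \eqref{E:Q} from $X(t-\delta)$ to $X(t+\delta)$ is that of the system on $-\delta\le v\le\delta$ with the coefficients
\[
X'(v+t)\begin{pmatrix}Q&1\\k^2-Q^2&-Q\end{pmatrix},\qquad Q=\int_{-\delta}^v\frac{\varphi(s+t)}{s-c}\,ds.
\]
Integration by parts gives $|\p_t^jQ|\lesssim1+|\log|v-c_R||$ for $j\le2$. So this matrix has two bounded derivatives in $t$. The same is true over the remaining, non-singular, parts of $[-h,d_0]$. As $(F_-,P_-)(d_0)$ is holomorphic in $c+t$, this bounds its derivatives in $c$. Cauchy's estimates take care of $k$.
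\end{proof}

\subsection{A Julia type inequality}
Suppose the zeros of $D$ near a point $(k_0,0)$ formed a graph $k=k(c)$ over a half disk, with $k'(0)>0$. Stability would force $\IP k(c)>0$, and Julia's lemma would apply to $k(c)$. The next lemma reaches the same conclusion with no information on the other zeros.

\begin{lemma}\label{L:Julia}
Let $U$ be stable, $k_0\in\R$, and $a>0$. Suppose $D(k_0+ac_n+\omega_nc_n^2,c_n)=0$, where $c_n\to0$ along a ray in $\C_+$ and $c_n\omega_n\to0$. Then $\IP\omega_n\ge-C|c_n|(1+|\omega_n|^2)$.
\end{lemma}

\begin{proof}
Let $\mathbb D_\rho=\{s\in\C_+:|s|<\rho\}$. Call $b\in\R$ a {\it slope} if $D$ has a sequence of zeros $(k_0+\kappa,c)$ with $\kappa\in\C_+$, $c\to0$ non-tangentially in $\C_+$, and $\kappa/c\to b$. Thus $a$ is a slope.

{\it Step 1. Finitely many branches.} Fix $\Lambda>0$. The function $D(k_0+\Lambda c,c)$ is holomorphic for $|c|>\max|U|$. By Lemma \ref{L:large} it is non-zero for large $c>0$. Choose $R>\max|U|$ such that it has no zeros on $|c|=R$. For small $s\in\C_+$, the function $c\mapsto D(k_0+\Lambda c-s,c)$ has no zeros on the boundary of
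\[
\{|c|<R,\ \Lambda\IP c>\IP s\},
\]
because the wave number is real on the straight part. Hence it has a constant finite number of zeros $z_j(s)\in\C_+$ in this domain, counted with multiplicity. Symmetric holomorphic functions of these zeros are holomorphic in $s$.

Put $\lambda_j(s)=s/z_j(s)$. Then $\lambda_j\notin(-\infty,0]$ and $|\lambda_j|\le\Lambda|s|/\IP s$. For $t>0$, the function $-\sum_j(z_j+ts)^{-1}$ has a non-negative imaginary part on a half disk. By the Herglotz representation,
\[
\sum_j\frac s{z_j+ts}=\sum_j\frac{\lambda_j}{1+t\lambda_j}
\]
has a non-tangential limit at $0$. Expanding in small $t$, we see that any two non-tangential cluster points of the unordered tuple $(\lambda_j(s))$ have the same power sums. So the tuple has a non-tangential limit $(\lambda_j^*)$. Since $\IP(\lambda_j/s)<0$ along every ray, $\lambda_j^*\in[0,\infty)$.

Setting $s=\Lambda c-\kappa$ shows that the slopes less than $\Lambda$ are exactly the numbers $\Lambda-\lambda_j^*$ with $\lambda_j^*>0$. In particular, there are finitely many slopes below any given number. We now fix $\Lambda>a$ such that $(a,\Lambda]$ contains no slope. The least positive $\lambda_j^*$ is then $\lambda=\Lambda-a$.

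{\it Step 2. Separation of the branches with $\lambda_j^*=0$.} Let $\CX=\{(s,z_j(s))\}$. We claim that, for sufficiently small $\delta\in(0,\frac12)$ and all small $r$, no path in $\CX\cap\{|s|\le\delta|z|,\ r\le|z|\le16r\}$ joins $|z|=r$ to $|z|=16r$.

To see this, apply Step 1 with $\Lambda+1$ in place of $\Lambda$. Denote the resulting ratios by $\tilde\lambda_j(\tilde s)$ and set
\[
\Pi(\tilde s)=\prod_j\frac{\tilde\lambda_j^{1/2}-1}{\tilde\lambda_j^{1/2}+1}.
\]
This function is holomorphic on a half disk and $|\Pi|\le1$. Its non-tangential limit at $0$ is non-zero, because $\Lambda$ is not a slope. Along a path as above, $z$ is one of the new zeros at $\tilde s=s+z\in\C_+$, with ratio $1+s/z$. Thus $|\Pi|\le\delta$ on an arc crossing the half annulus $\{2r<|\tilde s|<8r\}\cap\C_+$. This arc either contains $4ir$ or separates it from one of the two real sides. The two-constants theorem gives $|\Pi(4ir)|\le\delta^{\sigma}$ with an absolute constant $\sigma>0$. This is impossible for small $\delta$ and $r$, and the claim follows.

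Fix such a $\delta<\lambda/2$. In any cone and for small $|s|$, the zeros split into {\it near} ones, with $|\lambda_j|>\lambda/2$, and {\it far} ones, with $\lambda_j=o(1)$. This splitting is preserved under continuation within the cone. Take $\rho$ small and $r=\rho/\delta$. At $s_0=i\rho/2$, the near zeros satisfy $|z|\le r$ and the far ones satisfy $|z|\ge16r$. By the claim, no path in $\CX$ over $\mathbb D_\rho$ joins a near zero at $s_0$ to a far one.

Let $\CX_0$ be the union of the components of $\CX$ over $\mathbb D_\rho$ which contain near zeros at $s_0$. It is a finite branched covering of $\mathbb D_\rho$. In any cone and for small $|s|$, its fibre consists exactly of the near zeros.

{\it Step 3. The maximum principle.} The function $H(s)=\min\{\IP(-1/z):(s,z)\in\CX_0\}$ is positive and superharmonic on $\mathbb D_\rho$. By Step 2, $\ep H(\ep e^{i\alpha})\to\lambda\sin\alpha$ as $\ep\to0$, locally uniformly in $\alpha\in(0,\pi)$. Let $K(s)=\IP(-1/s-s/\rho^2)$, which vanishes on $\p\mathbb D_\rho\setminus\{0\}$. Using $H>0$ for $\alpha$ near $0$ and $\pi$, we get $H-\lambda K\ge-o(1/\ep)$ on the whole semicircle $|s|=\ep$. At a fixed point, this semicircle has harmonic measure $O(\ep)$ in $\mathbb D_\rho\setminus\overline{\mathbb D_\ep}$. Therefore $H\ge\lambda K$ on $\mathbb D_\rho$.

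For large $n$, $c_n$ is a near zero at $s_n=c_n(\lambda-c_n\omega_n)$. Hence
\[
\IP\frac{\omega_n}{\lambda-c_n\omega_n}=\IP\Big(\frac\lambda{s_n}-\frac1{c_n}\Big)\ge-C|c_n|.
\]
The left side is $\lambda^{-1}\IP\omega_n+O(|c_n||\omega_n|^2)$, and the lemma follows.
\end{proof}

\subsection{Degenerate extrema}
In this subsection $U\in C^5$ is piecewise monotone and, for some $b\in[-h,0)$,
\begin{equation}\label{E:level}
U\text{ is non-decreasing on }[-h,b],\qquad U(b)>0,\qquad U(0)>0,\qquad\min_{[b,0]}U=0.
\end{equation}
The set $U^{-1}(0)$ has finitely many components, at most one of which lies in $[-h,b]$. If that one is a single non-critical point, we call it $x_0$. All other components consist of critical points. Let $q_1<\dots<q_l$ be their upper end points. For $0<j<l$ choose $d_j\in(q_j,q_{j+1})$ with $U(d_j)>0$. There are three cases.
\begin{itemize}
\item[(a)] $x_0$ exists. We choose $d_0\in(x_0,q_1)$ with $U(d_0)>0$.
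\item[(b)] $x_0$ does not exist and $U(-h)\ge0$. We take $d_0=-h$.
\item[(c)] $x_0$ does not exist and $U(-h)<0$. Then $q_1<b$ and $l\ge2$. We take $d_0=q_1$.
\end{itemize}
By piecewise monotonicity, regime (B) applies to all the intervals $[d_{j-1},q_j]$ and $[q_j,d_j]$. From now on $\mu_0,\mu_1,\CR,S,\Sigma,E$ refer to $J=[q_l,0]$. By Lemma \ref{L:phi0} we may define $k_0,A,a>0$ by
\begin{equation}\label{E:k0}
\mu_0(k_0)=g,\qquad A=\p_k\mu_0(k_0),\qquad a=\mu_1(k_0)/A.
\end{equation}

\begin{proposition}\label{P:flat}
If such a $U$ is stable, then case (a) occurs and $k_0$ is the zero $k^\sharp$ of Lemma \ref{L:low}.
\end{proposition}

\begin{proof}
Suppose $U$ is stable and the conclusion fails. In cases (a) and (b) we then have $\CN_1=O(1)$ for $k$ near $k_0$ and small $c$. Case (c) requires more work.

{\it Step 1. The lower part in case (c).} By Proposition \ref{P:mono}, $U''\le0$ on $[-h,q_1]$. Also $U''(q_1)=0$, since $U'$ has an interior minimum at $q_1$. Let $0\le\arg c\le\pi-\vartheta$ and let $k$ be near $k_0$. The coefficients of the form
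\[
\mathcal B(y,\zeta)=\int_{-h}^{q_1}y'\zeta'+k^2y\zeta+\frac{|U''|}{c+|U|}y\zeta\,dx
\]
lie in a fixed sector of opening less than $\pi$. So $|\mathcal B(y,\bar y)|\asymp\|y\|^2$, where $\|\cdot\|$ is the norm defined by the absolute values of the coefficients. Hence $y_-(q_1)\ne0$. Put $y=y_-/y_-(q_1)$ and $Y=y'(q_1)$. Then $Y=\mathcal B(y,\zeta)$ for every $\zeta\in H^1$ with $\zeta(-h)=0$ and $\zeta(q_1)=1$.

The choice $\zeta=\bar y$ gives $|Y|\asymp\|y\|^2\gtrsim1$, and then $|Y|\lesssim\|\zeta\|^2$ for every such $\zeta$. Taking $\zeta$ piecewise linear and supported in $[q_1-|c|^{1/3},q_1]$, we obtain $|Y|\lesssim|c|^{-1/3}$. Thus $\Psi_0=c^2\CN_1=1/Y$ is holomorphic and
\[
|c|^{\frac13}\lesssim|\Psi_0|\lesssim1,\qquad\arg\Psi_0\in[0,\arg c]\ \text{ at }k=k_0.
\]
At $k=k_0$, integrate $c^{-1}\log\Psi_0$ around $\{r<|c|<r_0,\ 0<\arg c<\pi-\vartheta\}$ and take the imaginary part. With $\alpha(r)=\arg\Psi_0(-re^{-i\vartheta})$, this gives
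\begin{equation}\label{E:mean}
\int_r^{r_0}\alpha(\rho)\frac{d\rho}\rho\le\frac\pi3\log\frac1r+C.
\end{equation}
In cases (a) and (b) we put $\alpha=0$.

{\it Step 2. Choice of the scales.} As $r\to0$, $S/r\to\int_JU^{-1}=\infty$, while the contribution of $\{x>q_l+\delta\}$ to $S$ is $O(r)$ for each $\delta>0$. Hence
\begin{equation}\label{E:small}
E+r=o(S).
\end{equation}
We claim that along some sequence $r\to0$,
\begin{equation}\label{E:scales}
\Sigma\gtrsim S,\qquad\alpha\le\pi-\pi/40.
\end{equation}
If $U''(q_l)>0$, then $\Sigma\asymp S\asymp r^{1/2}$, and the claim follows from \eqref{E:mean}. Otherwise $U\lesssim|x-q_l|^4$, because $q_l$ is an interior local minimum. Then
\[
\int_0^rS(\rho)\frac{d\rho}\rho=\int_J\frac{r\,dx}{U+r}\gtrsim r^{\frac14},
\]
so $S\gtrsim r^{1/4}$ along a sequence. Since $-r\p_r\log(S/r)=2\Sigma/S\in(0,2)$, \eqref{E:mean} yields
\[
\limsup_{r\to0}\frac1{\log(1/r)}\int_r^{r_0}\Big(\frac{2\Sigma}S-\frac{2\alpha}\pi\Big)\frac{d\rho}\rho\ge\frac34-\frac23>\frac1{20}.
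\]
So the integrand exceeds $1/20$ along a sequence tending to $0$. This implies \eqref{E:scales}.

{\it Step 3. A zero of $D$.} Let $c=-re^{-i\vartheta}$ with $r$ in this sequence, and let $|k-k_0-ac|\le r$. The quantities $c^2\CI_j^\pm$, $\Psi_0$, $\phi_l^+$, and $\CR$ are bounded and holomorphic in $k$ on a fixed disk. So they differ by $O(r)$ from their values at $k_0$.

By Lemma \ref{L:cross}(3)(4), $|c^2\CI_j|\gtrsim r^{1/2}$ for all $j$. In case (c), the values of $\Psi_0$ and $c^2\CI_1$ at $k_0$ lie in a sector of opening $\pi-\pi/40+2\vartheta<\pi$. Hence $|c^2(\CN_1+\CI_1)|\gtrsim r^{1/2}$. In all cases \eqref{E:step} now gives $\CN_l=O(1)$.

Let $\psi$ be the value of $(\phi_l^+)^2c^2\CI_l$ at $k_0$. By Lemma \ref{L:cross}(3)(4),
\begin{equation}\label{E:psi}
r^{\frac12}\lesssim|\psi|\lesssim1,\qquad\IP\psi\le-C^{-1}\Sigma+CE.
\end{equation}
By \eqref{E:chain}, $m(0)$ is holomorphic in $k$ on our disk, and
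\[
m(0)-g=\mu_0(k)-g-c\mu_1(k)+c^2\big(\CR(k_0)+\psi^{-1}+O(r|\psi|^{-2})\big).
\]
The right side is $A(k-k_0-ac)+O(r^2/|\psi|)$. By Rouch\'e's theorem it vanishes at some $k=k_0+ac+\omega c^2$ with $\omega=O(1/|\psi|)$. Expanding $\mu_0$ and $\mu_1$ one order further, we find, with a real constant $\gamma$,
\[
A\omega=\gamma-\CR(k_0)-\psi^{-1}+O(r|\psi|^{-2}).
\]
By \eqref{E:psi} and $|\IP\CR(k_0)|\lesssim E$, it follows that $|\psi|^2\IP\omega\le-C^{-1}\Sigma+C(E+r)$. On the other hand, Lemma \ref{L:Julia} gives $|\psi|^2\IP\omega\ge-Cr$. Thus $\Sigma\lesssim E+r$, which contradicts \eqref{E:small} and \eqref{E:scales}.
\end{proof}

\subsection{Bifurcation and the stability criterion}
We can now prove the two main theorems.

\smallskip
\noindent$\bullet$ {\it Proof of Theorem \ref{T:bif}.}
We may assume $c_0=0<U(0)$. Choose the points $d_j$ as in Subsection \ref{SS:transfer}, with $d_0\in(x_0,q_1)$ if $x_0$ exists and $d_0=-h$ otherwise. Define $k_0$ and $a$ by \eqref{E:k0}. Put $\nu=2-1/n$ and
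\[
k=k_0+ar,\qquad c=r+r^\nu\zeta,\qquad\zeta\in\C_+.
\]
This is regime (A). The limits below, as $r\to0+$, are locally uniform in $\zeta$ outside a finite set. Let $n_j$ be the order of $q_j$. By Lemma \ref{L:cross}(1)(2),
\[
\mu_l^+-g=-\mu_1(k_0)r^\nu\zeta+O(r^2),\qquad r^{2-1/n_j}\CI_j\to\iota_j\ne0,\qquad\IP\iota_l<0.
\]
Indeed, each $\iota_j$ is a sum of one or two non-zero numbers in the closed fourth quadrant, and $U>0$ above $q_l$.

We claim that either $\CN_1=O(1/r)$, or $r^\nu\CN_1\to-\sigma/\zeta$ for some $\sigma>0$. This is clear unless $x_0$ exists and $k_0=k^\sharp$. In that case Lemmas \ref{L:low} and \ref{L:cross}(1) give, with a constant $N_1$,
\[
P_-(d_0)-\mu_1^-F_-(d_0)=(aN'(k_0)+N_1)r+N_1r^\nu\zeta+O(r^2).
\]
If $aN'(k_0)+N_1\ne0$, the first alternative holds. Otherwise the second one holds, with $\sigma^{-1}=a(N'/F^0)(k_0)\lim(\phi_1^-)^2>0$.

If $l\ge2$, then in both alternatives $|\CN_1+\CI_1|\to\infty$, except for at most one value of $\zeta$. Then $\CN_l=O(1)$ by \eqref{E:step}. So in all cases $r^\nu\CN_l\to-\sigma_0/\zeta$ for some $\sigma_0\ge0$. With $\mu_1$ and $\phi_0$ evaluated at $k=k_0$ and $x=0$, \eqref{E:chain} gives
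\[
r^{-\nu}(m(0)-g)\to-\mu_1\zeta+\frac\zeta{\phi_0^2(\iota_l\zeta-\sigma_0)}.
\]
The limit has a simple zero at
\[
\zeta_*=\iota_l^{-1}\big(\sigma_0+\mu_1^{-1}\phi_0^{-2}\big)\in\C_+.
\]
The left side is meromorphic in $\zeta$. On any sufficiently small circle centered at $\zeta_*$, its winding number is $1$ once $r$ is small. It therefore has a zero inside the circle. This proves the theorem with $\Gamma=a^{-\nu}\zeta_*$.\hfill$\square$

\smallskip
\noindent$\bullet$ {\it Proof of Theorem \ref{T:main}.}
The stability is Lemma \ref{L:basic}(1), and statement (4) is Proposition \ref{P:strong}. Statement (1) is Proposition \ref{P:mono} with $b=0$, applied to $U$ or $-U$.

Let $U\in C^5$ be piecewise monotone but not monotone. After a reflection, there are $s<t<t'$ with $U(t)<\min\{U(s),U(t')\}$. We may also assume $U(t)<U(0)$. Indeed, if $U(t)\ge U(0)$, replace $(U,s,t)$ by $(-U,t,t')$. In either case we end up with $s<t$ and $U(t)<\min\{U(s),U(0)\}$.

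Let $[-h,b]$ be the maximal initial interval, possibly a point, on which $U$ is non-decreasing. Then $t>b$, so $c_0=\min_{[b,0]}U<U(0)$. By piecewise monotonicity, also $c_0<U(b)$. After subtracting $c_0$, \eqref{E:level} holds. None of these choices depends on $g$.

By Proposition \ref{P:flat}, the only possible element of $\CG$ is $\mu_0(k^\sharp)$. By Lemma \ref{L:low}, it can occur only if the level $c_0$ contains an interior point where $U'\ne0=U''$. If all the critical points on this level have finite order, then Theorem \ref{T:bif} applies and $\CG=\emptyset$. Together with (1), this proves (3).

Finally, critical points of finite order are isolated. So a profile as in (2) is piecewise monotone, and (2) follows from (3).\hfill$\square$

\begin{thebibliography}{99}
\bibitem{BM99} N.~J. Balmforth and P.~J. Morrison. A necessary and sufficient instability condition for inviscid shear flow. {\em Stud. Appl. Math.}, 102:309--344, 1999.
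\bibitem{BSWZ16} O.~B\"uhler, J.~Shatah, S.~Walsh, and C.~Zeng. On the wind generation of water waves. {\em Arch. Ration. Mech. Anal.}, 222:827--878, 2016.
\bibitem{Bu53} J.~C. Burns. Long waves in running water. {\em Proc. Cambridge Philos. Soc.}, 49:695--706, 1953.
\bibitem{Ga} J.~B. Garnett. {\em Bounded analytic functions}. Academic Press, 1981.
\bibitem{HL08} V.~M. Hur and Z.~Lin. Unstable surface waves in running water. {\em Comm. Math. Phys.}, 282:733--796, 2008.
\bibitem{HL13} V.~M. Hur and Z.~Lin. Erratum to: Unstable surface waves in running water. {\em Comm. Math. Phys.}, 318:857--861, 2013.
\bibitem{KR11} A.~Kaffel and M.~Renardy. Surface modes in inviscid free surface shear flows. {\em Z. Angew. Math. Mech.}, 91:649--652, 2011.
\bibitem{LZ21} X.~Liu and C.~Zeng. Capillary gravity water waves linearized at monotone shear flows: eigenvalues and inviscid damping. arXiv:2110.12604.
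\bibitem{LZ} X.~Liu and C.~Zeng. On the spectra of the gravity water waves linearized at monotone shear flows. {\em Comm. Math. Phys.}, 406, 2025. Theorem numbers refer to arXiv:2305.19524.
\bibitem{Mi57} J.~W. Miles. On the generation of surface waves by shear flows. {\em J. Fluid Mech.}, 3:185--204, 1957.
\bibitem{Pe60} O.~Penrose. Electrostatic instabilities of a uniform non-Maxwellian plasma. {\em Phys. Fluids}, 3:258--265, 1960.
\bibitem{RR13} M.~Renardy and Y.~Renardy. On the stability of inviscid parallel shear flows with a free surface. {\em J. Math. Fluid Mech.}, 15:129--137, 2013.
\bibitem{SS99} A.~M. Savchuk and A.~A. Shkalikov. Sturm--Liouville operators with singular potentials. {\em Math. Notes}, 66:741--753, 1999.
\bibitem{Shr93} V.~I. Shrira. Surface waves on shear currents: solution of the boundary-value problem. {\em J. Fluid Mech.}, 252:565--584, 1993.
\bibitem{Sq33} H.~B. Squire. On the stability for three-dimensional disturbances of viscous fluid flow between parallel walls. {\em Proc. Roy. Soc. London Ser. A}, 142:621--628, 1933.
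\bibitem{Yih72} C.-S. Yih. Surface waves in flowing water. {\em J. Fluid Mech.}, 51:209--220, 1972.
\bibitem{YW14} W.~R. Young and C.~L. Wolfe. Generation of surface waves by shear-flow instability. {\em J. Fluid Mech.}, 739:276--307, 2014.
\end{thebibliography}
\end{document}
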